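# Period Two in the Adiabatic Flow of Generic Spin Chains at Zero Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider translation-invariant spin-1/2 chains of finite range which conserve $S^z$ and are invariant under spin flip. We prove that for almost every such chain of any fixed range $R\ge37$, and on every even ring of length $N\ge R$, all adiabatic states with $S^z=0$ have period exactly 2 in the twist angle (in units of $2\pi$). The Berry phase of each cycle is $0$ or $\pi$. The same holds for almost every chain that is also real and reflection symmetric. For these families, this proves the generality of the period 2 proposed by Fukui and Kawakami and extends it from the ground state to the whole $S^z=0$ spectrum. The proof uses neither integrability nor a continuum limit.

## I. Introduction

Twisted boundary conditions are a standard probe of one-dimensional quantum systems. A twist by $2\pi\phi$ is equivalent to a flux $\phi$ through the ring, so the spectrum as a set has period 1. A state that is followed adiabatically may need longer to return. For free fermions on $N$ sites the ground state needs $N$ flux quanta, whereas Sutherland and Shastry [1] found the period 2 for the antiferromagnetic $XXZ$ chain at zero field. The motion of the Bethe roots and the Berry phase were examined in [2–4].

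Fukui and Kawakami [5] traced the period 2 to the umklapp interaction, which splits two primary states at $\phi=1$. They proposed that it is common to integrable and non-integrable chains alike. Their argument is a first-order calculation in the continuum theory, and it concerns one state.

The lower bound is now well understood: one flux quantum shifts the momentum by $\pi$, so the period is at least 2 [6]. Other correlated models were studied numerically in [7], and the twisted Haldane–Shastry chain was recently analysed in [8]. Liu, Fuji and Watanabe [9] confirmed numerically the period 2 of the $XXZ$ ground state at generic anisotropy, as well as the much longer periods at special anisotropies [2]. A general statement must therefore allow exceptional couplings. We know of no proof of the upper bound for a non-integrable family at arbitrary length.

The obstacle is that a chain of fixed range has a fixed number of couplings but exponentially many levels, so the usual counting argument for level repulsion does not apply. Keating, Linden and Wells [10] proved generic non-degeneracy of translation-invariant chains of odd prime length by exhibiting one non-degenerate example. We also reduce the problem to one example. Here, however, the length is an arbitrary even number and both $S^z$ and the spin flip must be conserved. Free fermions are then highly degenerate, and the degeneracy has to be lifted by interactions.

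We show that, generically, the energy of a state with $S^z=0$ determines its spin-flip parity, and that this forces the period 2 for every state. In §II we state the result and derive the period from the parity property. In §III we set up perturbation theory around free fermions. Sections IV and V lift the two kinds of degeneracy that arise, and §VI is a summary.

## II. Adiabatic Flow and Spin-Flip Parity

### A. Model and result

Let $h$ be a Hermitian operator on $R$ consecutive spins 1/2 which commutes with their total $S^z$ and with their simultaneous reversal. We call $H=\sum_{j=1}^Nh_j$ a *zero-field chain of range $R$*. Throughout, $N\ge R$ is even and the total $S^z$ is zero. Spreading the twist uniformly over the ring gives

$$
H(\phi)=\sum_j e^{2\pi i\phi X_j/N}\,h_j\,e^{-2\pi i\phi X_j/N},\qquad X_j=\sum_{l=0}^{R-1}l\,S^z_{j+l}.\tag{2.1}
$$

This commutes with the translation $T$. With $C=\prod_j\sigma_j^x$ and $G=\exp(2\pi i\sum_j jS_j^z/N)$ we have

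$$
H(\phi+1)=GH(\phi)G^{-1},\quad CH(\phi)C=H(-\phi),\quad CGC=G^{-1},\quad TG=-GT.\tag{2.2}
$$

The distinct eigenvalue branches $E_b(\phi)$ and their projections $P_b(\phi)$ are analytic, also at level crossings [11]. Up to a dynamical phase on each branch, a slow change of $\phi$ acts as the unitary $W(\phi)$ defined by [12]

$$
W'=\Big(\sum_bP_b'P_b\Big)W,\qquad W(0)=1 .
$$

One flux quantum therefore acts as $F=G^{-1}W(1)$.

An *adiabatic state* is a vector $\psi\neq0$ of definite momentum in the range of some $P_b(0)$. These states span the sector, and they include every eigenstate that is non-degenerate at its own momentum. The *period* of $\psi$ is the least $n\ge1$ with $F^n\psi\propto\psi$.

Let $\mathcal D_N(H)$ be the resultant of the characteristic polynomials of $H$ on the subspaces $C=+1$ and $C=-1$. It is a homogeneous polynomial in the couplings, and it vanishes exactly when the two parities share an eigenvalue.

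**Theorem.**

1. *There is a linear space $\mathcal V$ of real, reflection-symmetric zero-field chains of range 37, independent of $N$, on which $\mathcal D_N$ is not identically zero for any even $N\ge38$.*
2. *If $\mathcal D_N(H)\ne0$, every adiabatic state $\psi$ and its energy satisfy*

$$
\langle\psi|F|\psi\rangle=0,\qquad F^2\psi=\pm\psi,\qquad E(\phi+2)=E(\phi)=E(-\phi).\tag{2.3}
$$

*In particular its period is exactly 2.*

The space $\mathcal V$ is given in §III B. Two consequences follow.

**(a)** Fix $R\ge37$, and take the space of all zero-field chains of range $R$, or its subspace of real chains, of reflection-symmetric chains, or of chains with both properties. Each space contains $\mathcal V$. Hence, outside a countable union of proper algebraic subsets, which has measure zero, (2.3) holds for all even $N\ge R$ at once.

**(b)** Choose a basis of $\mathcal V$ with rational matrix elements. Let $V_*$ have algebraically independent coordinates in it, for example $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$. Then $\mathcal D_N(V_*)\neq0$ for all even $N\ge38$. For *any* zero-field chain $H$ of finite range, $\mathcal D_N(H+\lambda V_*)$ is a polynomial in $\lambda$ with leading coefficient $\mathcal D_N(V_*)$. Thus the single perturbation $V_*$ gives every such chain the period 2, except at finitely many $\lambda$ for each admissible $N$.

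### B. From parity to period

The symmetries (2.2) permute the branches, and so act on the generator of $W$. Uniqueness for the differential equation gives

$$
W(\phi+1)=GW(\phi)G^{-1}W(1),\qquad CW(\phi)C=W(-\phi),\qquad [T,W(\phi)]=0 .
$$

The first relation shows that $G^{-n}W(n)=F^n$, and at $\phi=-1$ it gives $GW(-1)=F^{-1}$. Therefore

$$
TF=-FT,\qquad CFC=F^{-1}.\tag{2.4}
$$

The first identity is the momentum shift of [6], and it implies $\langle\psi|F|\psi\rangle=0$.

Now suppose $\mathcal D_N(H)\ne0$. Both $\psi$ and $F\psi$ are eigenvectors of $H(0)$, so they have definite parities $c_0$ and $c_1$. Then $F^{-1}\psi=CFC\psi=c_0c_1F\psi$, that is,

$$
F^2\psi=c_0c_1\psi .\tag{2.5}
$$

The Berry phase is thus $0$ or $\pi$ according to whether the two parities agree.

If $\psi$ lies on the branch $E(\phi)$, then $F^2\psi$ lies on the branch $E(\phi+2)$ and $C\psi$ on the branch $E(-\phi)$. Both vectors equal $\pm\psi$, so the three branches coincide. This proves part 2. The rest of the paper proves part 1.

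## III. Perturbations of the Free Chain

We repeatedly use an elementary fact.

**Moment rule.** *A nonzero real function on a finite subset of $\mathbb R$ whose moments of orders $0,\dots,d$ vanish changes sign at least $d+1$ times. In particular it has at least $d+2$ nonzero values.*

Otherwise a polynomial of degree at most $d$ would have the same signs as the function, and their pairing would be positive.

### A. Pairs, levels and charges

Let $a_k$ be the Jordan–Wigner modes and $n_k=a_k^\dagger a_k$ (Appendix A). The allowed momenta are invariant under $k\to-k$ and $k\to\pi-k$, and $\pm\pi/2$ is not allowed. We call a mode *inner* if $|k|<\pi/2$, and *outer* otherwise.

The pairs $\{k,\pi-k\}$ are responsible for the well-known degeneracies of the $XX$ chain [13]. As in pairing theory [14], we attach to each inner $k$ a pseudospin

$$
\tau_k^-=a_{\pi-k}a_k,\qquad \tau^+_k=(\tau^-_k)^\dagger,\qquad \tau_k^z=\tfrac12(n_k+n_{\pi-k}-1).
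$$

An empty or full pair carries spin 1/2. A singly occupied pair is *blocked* and carries spin 0.

The modes with a given value $x=\sin^2k\in[0,1)$ form a *level*. A level contains two pairs if $x>0$, and one pair if $x=0$. Put $g_x=\sqrt{1-x}$, let $J_x$ be the sum of the pseudospins of the level, and define its *charge* by

$$
\nu_x=\sum_{\sin^2k=x}\operatorname{sgn}(\cos k)\,n_k\in\{0,\pm1,\pm2\}.
$$

A *block* is a joint eigenspace of all the $\nu_x$ at half filling, where $\sum_xJ_x^z=0$.

For $x>0$, the spin $J_x$ is 0 if $|\nu_x|=2$, is 1/2 if $|\nu_x|=1$, and is 0 or 1 if $\nu_x=0$. For $x=0$, it is 0 if $|\nu_0|=1$ and 1/2 if $\nu_0=0$. Thus, *within a block, the spin of a level is fixed once it is known to be nonzero.*

Appendix A shows that $C$ preserves each block and that, for a constant $\omega$,

$$
C=\omega\,i^{\sum_x\nu_x}\,Y,\qquad Y=\exp\Big[\frac{i\pi}2\sum_k(\tau_k^++\tau_k^-)\Big].\tag{3.1}
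$$

On a block, $C$ is therefore a fixed multiple of the pseudospin rotation $Y$.

### B. The family of interactions

For a real polynomial $t$ of degree at most 9, let

$$
H_0[t]=\sum_k\cos k\;t(\sin^2k)\,n_k=\sum_xg_x\,t(x)\,\nu_x .\tag{3.2}
$$

For a trigonometric polynomial $u$, put $c^u_j=N^{-1/2}\sum_ku(k)e^{ikj}a_k$, and define

$$
V[u,v]=\tfrac12\sum_j\big(B_j^\dagger B_j+B_jB_j^\dagger\big),\qquad B_j=c_j^uc_j^v .\tag{3.3}
$$

Let $\mathcal V$ be the real span of the $H_0[t]$ and of the following operators:

- $V[u,v]$, with $u,v$ real polynomials of degree at most 9 in $x=\sin^2k$;
- $V[1,\cos k\,f(x)]$, with $f$ a real polynomial of degree at most 6;
- $V[1,\cos k\sin k]$.

By Appendix A, these are real, reflection-symmetric zero-field chains of range at most 37. Moreover, $V[u,v]$ is the average of

$$
\frac1N\sum_q\hat B_q^\dagger\hat B_q,\qquad \hat B_q=\sum_{\{k,k'\}:\,k+k'=q}\big[u(k)v(k')-u(k')v(k)\big]a_ka_{k'},\tag{3.4}
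$$

and its conjugate by $C$. These two operators have the same off-diagonal elements in the occupation basis.

### C. Reduction to two statements

Consider $H_0[t]+\epsilon V$ with $V\in\mathcal V$. Here and below, "generic" means outside a proper algebraic subset.

For generic $t$, an eigenspace of $H_0[t]$ is the sum of all blocks with given values of the ten moments $\sum_xg_x\nu_xx^r$, $0\le r\le9$. Let $P$ project on it, let $E_0$ be its energy, and put

$$
A=PVP,\qquad K=PV\frac{1-P}{E_0-H_0[t]}VP .
$$

The perturbed eigenvalues are $E_0+\epsilon\lambda+\epsilon^2\kappa+O(\epsilon^3)$. Here $\lambda$ is an eigenvalue of $A$, and $\kappa$ is an eigenvalue of $K$ compressed to the $\lambda$-eigenspace [11].

The operator $V$ changes at most four occupations, so $A$ and $K$ change at most eight charges. By the moment rule, both preserve each block. They also commute with $C$. It therefore suffices to prove two statements.

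**(I)** *Two different blocks in the same eigenspace have no pair $(\lambda,\kappa)$ in common for generic $(t,V)$.*

**(II)** *Within one block, the two parities have no $\lambda$ in common for generic $V$.*

Indeed, there are finitely many blocks, so one choice of $(t,V)$ satisfies all these conditions. Then $\mathcal D_N(H_0[t]+\epsilon V)\neq0$ for small $\epsilon\ne0$.

## IV. Separation of Different Blocks

We first note that one example suffices for (I). For generic $V$, the map $[A,\cdot\,]$ has maximal rank on both blocks. On this set the orthogonal projection $\bar K$ of $K$ onto the commutant of $A$ is rational in $(t,V)$, and the pairs $(\lambda,\kappa)$ are the joint eigenvalues of $A$ and $\bar K$.

The resultant of the characteristic polynomials of $A+\eta\bar K$ on the two blocks is then rational in $(t,V,\eta)$. At a given $(t,V)$, it vanishes for all $\eta$ exactly when the blocks share a pair. Each $\kappa$ is an expectation value of $K$. So it is enough to find one $(t,V)$ at which the ranges of expectation values of $K$ on the two blocks are disjoint, since this persists on a neighbourhood.

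Let the blocks have charges $\nu\ne\nu'$. By the moment rule, they differ on at least eleven levels. Up to an overall sign, there are only ten ordered pairs of distinct elements of $\{0,\pm1,\pm2\}$. Hence there are levels $x_1\neq x_2$ and a sign $s$ such that

$$
(\nu_{x_1},\nu'_{x_1})=s\,(\nu_{x_2},\nu'_{x_2})=(a,b),\qquad a\ne b .
$$

Write $x_i=\sin^2k_i$ with $0\le k_i<\pi/2$. Let $\Lambda$ consist of $x_1$, $x_2$ and the at most four solutions $x$ of $(1-2x)^2=\cos^2(k_1\pm k_2)$. Take $V=V[u,v]$, where $u$ and $v$ are the Lagrange polynomials on $\Lambda$ for the points $x_1$ and $x_2$. Their degrees are at most 5.

We look for the pole of $K$ on the hyperplane

$$
\Omega\equiv2\big[g_{x_1}t(x_1)+s\,g_{x_2}t(x_2)\big]=0 .
$$

By the moment rule, a transition contributes to this pole only if it changes $(\nu_{x_1},\nu_{x_2})$ by a nonzero multiple of $(1,s)$ and changes no other charge. By momentum conservation it involves four modes. At least one lies in each of $x_1$ and $x_2$, and any other level contains an even number of them.

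Suppose two of the modes lie in a third level $\sin^2k_3$. Momentum conservation modulo $\pi$ then requires $k_1\pm k_2\equiv0$ or $k_1\pm k_2\equiv\pm2k_3$. The first is impossible. The second places the third level in $\Lambda$, where $u=v=0$, so the amplitude in (3.4) vanishes.

All four modes therefore lie in $x_1$ and $x_2$. The amplitude is nonzero only if the annihilated pair and the created pair each have one mode in either level. In level $x_i$ a particle then moves between an inner and an outer mode, with momentum transfer $\pi$ or $\pi\pm2k_i$. Momentum conservation leaves only the transfer $\pi$ in both levels.

Define

$$
\rho_x^+=\sum_{k\ \text{inner},\ \sin^2k=x}a_k^\dagger a_{k+\pi},\qquad \rho_x^-=(\rho_x^+)^\dagger,\qquad[\rho_x^+,\rho_x^-]=\nu_x .
$$

The contributing part of $V$ is $(L+L^\dagger)/N$ with $L=\rho_{x_1}^-\rho_{x_2}^{-s}$. Near a generic point of the hyperplane,

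$$
K=\frac{L^\dagger L-LL^\dagger}{N^2\,\Omega}+O(1).\tag{4.1}
$$

The operator $\rho^+$ raises the charge by 2, so it annihilates states of positive charge $a$. On such states $\rho^+\rho^-=a$ and $\rho^-\rho^+=0$. For $a<0$ the two products are $0$ and $|a|$, and for $a=0$ they are equal.

The numerator of (4.1) is therefore the scalar $a|a|$ on the first block and $b|b|$ on the second. These numbers differ, so the two ranges of expectation values are disjoint for small $\Omega$. This proves (I).

## V. Pairing Model within a Block

### A. Effective operator

Fix a block. A transition inside it conserves both the momentum and $\sum_k\cos k\,n_k$. Since

$$
\cos k+\cos k'=2\cos\frac{k+k'}2\,\cos\frac{k-k'}2,
$$

a nontrivial two-particle transition must have total momentum $q=\pi$. Thus only umklapp scattering of pairs survives.

For $V=V[1,v]$, the diagonal part of (3.4) is $N^{-1}\sum_{\{k,k'\}}[v(k)-v(k')]^2n_kn_{k'}$. Put $\tilde n_k=n_k-\frac12$. The terms linear in $\tilde n$ are odd under $C$ and drop out of the average. Using $\sum_k\tilde n_k=0$, we obtain

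$$
NA=\text{const}-\Big(\sum_kv(k)\tilde n_k\Big)^2+\sum_{k\ne k'\ \text{inner}}\hat v(k)\hat v(k')\,\tau_k^+\tau_{k'}^-,\tag{5.1}
$$

where $\hat v(k)=v(k)-v(\pi-k)$.

For $v=f(x)$, the last term is absent and the square is $4(\sum_xf(x)J_x^z)^2$. For $v=\cos k\,f(x)$, the square is constant on the block. Introduce

$$
\mu=(\mu_1,\dots,\mu_9),\qquad\mu_r=\sum_xx^rJ_x^z .
$$

By taking linear combinations we realize

$$
A=Q(\mu)+\sum_{k\ne k'}g_xg_{x'}\,p(x,x')\,\tau_k^+\tau_{k'}^-,\qquad x=\sin^2k,\quad x'=\sin^2k',\tag{5.2}
$$

where $Q$ is any quadratic form and $p$ is any symmetric polynomial of degree at most 6 in each variable. We have dropped a scalar, which is linear in $(Q,p)$ and common to the whole block.

Now take $p=(x-x')^2w(x,x')$, with $w$ symmetric and of degree at most 4 in each variable. Then (5.2) involves only the level spins $J_x$, and the block splits into copies of *spin systems*. A spin system consists of sites $x_1<x_2<\cdots$ with spins $s_i\in\{\frac12,1\}$, and

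$$
A=Q(\mu)+\sum_{i\ne j}g_{x_i}g_{x_j}(x_i-x_j)^2\,w(x_i,x_j)\,J_i^+J_j^- .\tag{5.3}
$$

Its *configurations* are the vectors $m=(m_i)$ of $J^z$ eigenvalues with $\sum_im_i=0$. The rotation $Y$ acts as $(-1)^{\sum_i s_i}$ times the flip $m\to-m$.

A *hop* adds $\delta=e_j-e_i$ to $m$, where the $e_i$ are unit vectors. It is *upward* if $x_j>x_i$. A configuration with no upward hop has $m_i=-s_i$ below a threshold and $m_i=s_i$ above it, with at most one zero in between. Every other configuration differs from it by a sum of downward hops. It is therefore the unique maximizer $m^*$ of $\mu_1$. If there are at least two sites, then $m^*\ne0$.

Let $\gamma(E;Q,w)$ be a monic factor of a characteristic polynomial of (5.3). At $w=0$ it is a product of terms $E-Q(\alpha)$ with $\alpha=\mu(m)$. We call these vectors $\alpha$, taken with both signs, the *weights* of $\gamma$.

### B. Irreducibility

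We show that *for a spin system with at least two sites, the characteristic polynomial of (5.3) in each flip sector is irreducible as a polynomial in $(E,Q,w)$.*

The pair of weights $\pm\mu(m^*)$ occurs exactly once in each flip sector. So it suffices to show that every nonconstant factor $\gamma$ has this weight. Choose a weight $\alpha$ of $\gamma$ with the largest first component $\alpha_1\ge0$.

**Lemma.** *Fix $w$, and suppose that no two distinct configurations of weight $\pm\alpha$ are joined by one or two hops of nonzero amplitude. Then there is a configuration $m$ with $\mu(m)=\alpha$ that admits no upward hop $\delta$ of nonzero amplitude for which $\alpha=0$ or $\mu(\delta)$ is linearly independent of $\alpha$.*

*Proof.* Replace $w$ by $\epsilon w$, and let $X$ be the hopping term for $w$. By the hypothesis, degenerate perturbation theory is trivial at first order and diagonal at second order. For generic real $Q$, the eigenvalues near $Q(\alpha)$ are thus $Q(\alpha)+\epsilon^2\kappa_m+O(\epsilon^3)$, where $\mu(m)=\pm\alpha$ and

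$$
\kappa_m(Q)=\kappa_{-m}(Q)=\sum_{m'}\frac{|X_{m'm}|^2}{Q(\alpha)-Q(\mu(m'))}.\tag{5.4}
$$

Let $n$ of these eigenvalues be roots of $\gamma$. The coefficient of $\epsilon^{2n}$ in $\gamma(Q(\alpha)+\epsilon^2z;Q,\epsilon w)$ is a polynomial in $(z,Q)$. It equals

$$
\prod_\beta\big[Q(\alpha)-Q(\beta)\big]\ \prod(z-\kappa_m),
$$

where $\beta$ labels the remaining roots of $\gamma$ at $w=0$, and the second product has $n$ factors.

There are finitely many $\kappa_m$, so one of them, with $\mu(m)=\alpha$, is a root of this polynomial identically in $Q$. Roots of a monic polynomial stay bounded when its coefficients do. Hence this $\kappa_m$ can have poles only on hyperplanes $Q(\alpha)=Q(\beta)$ with $\beta$ a weight of $\gamma$.

Suppose $m$ admits a hop $\delta$ as in the statement, and put $\beta=\alpha+\mu(\delta)$. A vector $\beta'$ defines the same hyperplane as $\beta$ if and only if

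$$
\beta'\otimes\beta'=(1-c)\,\alpha\otimes\alpha+c\,\beta\otimes\beta\qquad\text{for some }c\ne0 .
$$

If $\alpha$ and $\beta$ are independent, comparing ranks gives $\beta'=\pm\beta$. If $\alpha=0$, then $\beta'$ is a nonzero multiple of $\beta$.

In both cases, all terms of (5.4) with this pole have the same sign, so the pole is present. Thus $\gamma$ has such a weight $\beta'$. Its first component exceeds $\alpha_1$ in absolute value, a contradiction. ∎

We apply the lemma in three cases.

*Case 1: there are at most five sites.* By the moment rule, $\alpha=\mu(m)$ for a unique $m$. Suppose $m$ admits an upward hop $\delta=e_j-e_i$. By Lagrange interpolation, choose $w$ so that only the pair $\{i,j\}$ has nonzero amplitude.

The configuration $m$ is not a nonzero multiple $c\delta$. Indeed, $\alpha_1\geq0$ would give $c>0$, and the hop would require $c+1\le s_j\le1$. So either $m=0$, or $m$ is independent of $\delta$. In the latter case $m$ is not joined to $-m$, and $\alpha$ is independent of $\mu(\delta)$. Either way the lemma is contradicted, and hence $m=m^*$.

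*Case 2: $\alpha$ is not of the form $\mu(\zeta)$ for a real vector $\zeta$ with zero sum supported on at most four sites.* Take $w=1$. If two distinct configurations of weight $\pm\alpha$ differ by at most two hops, their difference lives on at most four sites and has moment vector $0$ or $\pm2\alpha$. The first is excluded by the moment rule, and the second by the assumption on $\alpha$.

The same assumption makes every $\mu(\delta)$ independent of $\alpha$. The lemma therefore gives a configuration with no upward hop, and $\alpha=\mu(m^*)$.

*Case 3: there are at least six sites, and $\alpha=\mu(\zeta)$ for such a vector $\zeta$.* Let $Z$ be the support of $\zeta$, which we take empty if $\alpha=0$. Choose

$$
w=f(x)f(x'),\qquad f(x)=\prod_{i\in Z}(x-x_i).
$$

Exactly the hops outside $Z$ have nonzero amplitude. A nonzero sum of at most two such hops cannot have a moment vector proportional to $\alpha$, by the moment rule applied to at most eight sites. Thus the lemma applies. It gives an $m$ with $\mu(m)=\mu(\zeta)$ and no upward hop outside $Z$.

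Outside $Z$, the vector $m-\zeta$ changes sign at most once. Each site of $Z$ adds at most two sign changes, so there are at most nine in all. The moments of orders $0,\dots,9$ vanish, and hence $m=\zeta$.

Then $m$ vanishes on at least two sites outside $Z$. Both have spin 1, and an upward hop between them is possible. This contradiction shows that Case 3 does not occur, and irreducibility is proved.

### C. Comparison of spin systems

We next show that *within a block, each of these irreducible polynomials determines its spin system and its flip sector.*

The polynomial determines the convex hull $\Pi$ of its weights. This is the hull of all the $\mu(m)$, since only $m=0$ can be missing from a sector. The vertex of $\Pi$ with the largest first component is $\mu(m^*)$.

Every $m-m^*$ is a sum of hops allowed from $m^*$. Each edge of $\Pi$ at this vertex is therefore parallel to some $\mu(e_j-e_i)$. By the moment rule, this direction determines the pair $\{x_i,x_j\}$.

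Every site occurs in such an edge. To see this, suppose first that $m^*$ has no zero entry, and let $c$ separate its negative and positive sites. For $x_i>c>x_j$, put

$$
f(x)=(x-c)(x-x_i)^2(x-x_j)^2 .
$$

The quantity $\sum_lm_lf(x_l)$ is a linear function of $\mu(m)$. It decreases strictly under every hop from $m^*$ except the hop from $i$ to $j$, which leaves it fixed. That hop therefore spans an edge. If $m^*$ vanishes at a site $c$, then $f=(x-c)(x-x_i)^2$ singles out in the same way the hop between $x_i$ and $c$, for any other site $x_i$.

Thus $\Pi$ determines the sites. By §III A, the sites determine the spins.

Finally, take $Q=0$ and $w=1$. The matrix (5.3) is then non-negative. It is also irreducible, because upward hops lead from any configuration to $m^*$. By the Perron–Frobenius theorem, its largest eigenvalue is simple and so occurs in only one flip sector. The two sectors therefore have different polynomials.

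### D. Completion of the proof

Suppose that (II) fails. Then the characteristic polynomials of $A$ for $C=+1$ and $C=-1$ have a common nonconstant factor $\gamma$, as polynomials in $E$ and $V\in\mathcal V$. Restrict $\gamma$ to the family (5.3).

Suppose the restriction has a nonzero weight. Systems with fewer than two sites have only the weight zero. So the restriction has a factor which is one of the irreducible polynomials of §V B, and this factor occurs in both parities. By §V C it determines the spin system and the flip sector, and by (3.1) these determine $C$. This is a contradiction.

All weights of $\gamma$ must therefore vanish. The block then has no level of spin 1/2. Otherwise each of its spin systems would have at least two such sites, and every factor would have a nonzero weight.

Each level is consequently either fully blocked or has two unblocked pairs $\pm k$, with $k>0$. In the latter case we use the triplet states $|{\pm1}\rangle,|0\rangle$ and the singlet $|\mathrm s\rangle$. Together with the occupation states of the blocked levels, these give a product basis. Let $\theta_x=1$ for $|0\rangle$, $\theta_x=-1$ for $|\mathrm s\rangle$, and $\theta_x=0$ otherwise.

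Put $D=\mu_1^2+\dots+\mu_9^2$. Let $X$ be the sum of the hopping term in (5.2), now with a generic $p$, and of $N/4$ times the first-order operator of $V[1,\cos k\sin k]$.

Since all weights vanish, the roots of $\gamma$ at $D+\epsilon X$ tend to zero with $\epsilon$. They are eigenvalues of a Hermitian matrix, so they are $O(\epsilon)$. By homogeneity, the roots at $rD+X$ stay bounded as $r\to\infty$. The coefficients of $\gamma$ are polynomials in $r$, and must therefore be constant.

Hence, in both parities, $rD+X$ has the same eigenvalue $\lambda$, independent of $r$. The Hellmann–Feynman theorem gives $\langle\psi|D|\psi\rangle=0$ for a corresponding eigenvector. As $D\geq0$, each parity contains a vector $\psi\ne0$ with

$$
D\psi=0,\qquad X\psi=\lambda\psi .\tag{5.5}
$$

The part of $X$ which raises level $x$ and lowers level $x'\neq x$ is

$$
g_xg_{x'}\big[p(x,x')J_x^+J_{x'}^-+\sqrt{xx'}\,I_x^+I_{x'}^-\big],\qquad I_x^\pm=\tau_k^\pm-\tau_{-k}^\pm .\tag{5.6}
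$$

These terms shift $\mu$ by distinct nonzero vectors, so each of them annihilates $\psi$.

The rest of $X$ is diagonal in the product basis. Its entries are $\sum_x\theta_xg_x^2\,p(x,x)$ plus terms independent of $p$. For generic $p$, all basis states with entry $\lambda$ therefore have the same moments

$$
\sum_x\theta_xg_x^2x^r,\qquad0\le r\le12 .\tag{5.7}
$$

This applies to all components of both vectors (5.5).

Up to nonzero factors, $J^+$ maps $|{-1}\rangle\to|0\rangle\to|1\rangle$ and annihilates $|\mathrm s\rangle$. Likewise $I^+$ maps $|{-1}\rangle\to|\mathrm s\rangle\to|1\rangle$ and annihilates $|0\rangle$. The two terms of (5.6) can therefore cancel only in the final state $|1,-1\rangle$, reached from components $|0,0\rangle$ and $|\mathrm s,\mathrm s\rangle$ that agree on all other levels. Such components have different moments (5.7), so they cannot both occur in $\psi$.

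Thus $J_x^+J_{x'}^-$ and $I_x^+I_{x'}^-$ each annihilate every component of $\psi$. No component can contain both $|{-1}\rangle$ and $|1\rangle$, and since $\sum_xJ^z_x=0$, it contains neither. Nor can it contain two states $|0\rangle$ or two states $|\mathrm s\rangle$.

So $\theta$ has at most two nonzero values. By the moment rule, it is determined by (5.7). The rotation $Y$ acts as $-1$ on $|0\rangle$, and as $+1$ on singlets and blocked levels. By (3.1), the two vectors (5.5) then have the same parity, a contradiction.

This proves (II), and with it the theorem.

## VI. Summary

We have proved that the period 2 is generic for zero-field spin-1/2 chains of any fixed range $R\ge37$. It holds for all adiabatic states with $S^z=0$ and all even lengths $N\ge R$, with or without time-reversal and reflection symmetry. The period is at least 2 because of the momentum shift. It is at most 2 because levels of opposite spin-flip parity do not coincide at integer flux.

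The mechanism found in [5] appears here as the simplest case. The two primary states at $\phi=1$ combine into $|0\rangle$ and $|\mathrm s\rangle$ of the level nearest to the Fermi points, and the umklapp term in (5.1) splits them. For general states, the irreducibility argument replaces the calculation of a splitting that may arise only at high order in the pair hopping.

The number 37 comes from the degrees used in the moment rule, and we have not optimized it. The theorem does not decide a prescribed model of shorter range, such as the $J_1$–$J_2$ chain, although by consequence (b) an arbitrarily small perturbation gives any such model the period 2. It also gives no bound on the sweep time needed for adiabaticity.

## Appendix A: Spin Flip for Jordan–Wigner Fermions

Let $c_j=\prod_{l<j}(-\sigma_l^z)\,S_j^-$ and $M=N/2$. In the $M$-particle sector, translation-invariant spin operators that conserve $S^z$ become translation-invariant fermion operators with $c_{j+N}=(-1)^{M-1}c_j$. Hence

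$$
c_j=N^{-1/2}\sum_ke^{ikj}a_k,\qquad e^{iNk}=(-1)^{M-1}.
$$

These momenta are invariant under $k\to-k$ and $k\to\pi-k$. They exclude $\pm\pi/2$, for which $e^{iNk}=(-1)^M$.

From $Cc_jC=(-1)^{j-1}c_j^\dagger$ we obtain

$$
Ca_kC=-a^\dagger_{\pi-k}.\tag{A1}
$$

Thus $C\tilde n_kC=-\tilde n_{\pi-k}$ and $C\nu_xC=\nu_x$.

For inner $k$, conjugation by $Y$ sends $a_k\to-ia^\dagger_{\pi-k}$ and $a_{\pi-k}\to ia_k^\dagger$. Conjugation by $i^{\sum_x\nu_x}$ sends $a_k\to-ia_k$ and $a_{\pi-k}\to ia_{\pi-k}$. Their product reproduces (A1). The fermion algebra acts irreducibly, so (3.1) follows.

Every form factor $u$ in §III B is real and has a definite parity under both $k\to-k$ and $k\to\pi-k$. The first parity makes (3.3) real and reflection symmetric. The second gives $Cc_j^uC=\pm(c_j^u)^\dagger$, and so

$$
CB_j^\dagger B_jC=B_jB_j^\dagger .
$$

Each local term of (3.3) is therefore invariant under spin flip. The difference $\sum_j(B_jB_j^\dagger-B_j^\dagger B_j)$ is a translation-invariant one-body operator plus a constant, so it is diagonal in the modes. This justifies the statements around (3.4).

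All the form factors have trigonometric degree at most 18, so $B_j$ involves only the sites $j-18,\dots,j+18$. The operator (3.2) consists of real hoppings over odd distances up to 19. All these terms conserve particle number, so their Jordan–Wigner strings stay inside their supports. The elements of $\mathcal V$ are thus real, reflection-symmetric zero-field chains of range at most 37.
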